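\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\brho}{\overline{\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\begin{document}
\title[The reduced ring for elementary abelian groups]{The reduced ring of the equivariant stable stems for elementary abelian groups}
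\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elementary abelian $p$-group $G$, we determine the exponent of the smallest fixed point degree in every $RO(G)$-graded stable stem, up to an absolute constant factor. If $\ell$ is the lower bound that the theorems of Landweber and Iriye give on quotients of order $p$, the exponent lies between $\ell$ and $3\ell+1$, for all ranks and all primes. We also show that the exact value involves some of the hardest problems about the classical stable stems. In explicit degrees, the lower bound can be attained only if a Hopf invariant one class, a Kervaire invariant one class, or a Greek letter element survives.
\end{abstract}

\maketitle

\section{Introduction}
For a finite group $G$, the nilpotent elements of the $RO(G)$-graded stable stems $\pi_\star^G$ are exactly the torsion elements \cite{I82}. An element of the reduced ring $\pi_\star^G/\fN_G$ is therefore determined by its degrees on the fixed points of the subgroups of $G$, and the problem is to say which degrees occur. The basic case is the image of the geometric fixed point map
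\[\Phi^G:\pi_\alpha^G\to\pi_0^s\cong\Z,\qquad \dim\alpha^G=0.\]

Landweber \cite{L69} found this image for $C_2$, as conjectured by Bredon, and Iriye \cite{I89} found it for $C_p$. Belmont, Xu and Zhang \cite{BXZ} used Landweber's theorem to present the reduced ring for $C_2$, and raised the problem for general $G$. Crabb \cite{Cr} studied $C_4$. Balderrama, Hou and Zhang \cite{BHZ} treated fixed point free representations of $C_{p^n}$ by a reduction to equivariant $K$-theory, which sees the degrees at cyclic subgroups.

This paper concerns $G=(\Z/p)^r$, where the image of $\Phi^G$ is $p^{d(\alpha)}\Z$ for some $d(\alpha)\geq0$. Each quotient of order $p$ gives a lower bound for $d(\alpha)$, and we call the largest one $\ell(\alpha)$. Products and norms of the known elements give upper bounds that grow with $r$. Our main result is that $d(\alpha)\leq 3\ell(\alpha)+1$, with no dependence on $r$. The proof combines the Adams vanishing line with an equivariant Loday construction on the Adams filtration of the sphere. The idea of pushing obstructions above a vanishing line is taken from Burklund's work on Moore spectra \cite{Bu}.

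The closest earlier result is the equivariant periodicity theorem of Burklund, Hausmann, Levy and Meier \cite[Theorem 1.10]{BHLM}. For a fixed group $(\Z/p)^r$ and a fixed nonzero representation $V$ with $V^G=0$, it implies that $d(kV)/\ell(kV)\to1$ as $k\to\infty$. That statement does not specify how large $k$ must be. Our bound is explicit and holds in every degree.

We do not give a formula for $d(\alpha)$, and our other two theorems indicate why. They show that $d(\alpha)\neq\ell(\alpha)$ in general, and that equality in particular degrees forces well-known classes to survive the Adams and Adams--Novikov spectral sequences.

\subsection{Main theorems}
Let $G$ be a nontrivial elementary abelian $p$-group, and let $\alpha\in RO(G)$ satisfy $\dim\alpha^G=0$. Put
\[n(\alpha)=\max_{[G:H]=p}\dim\alpha^H,\qquad \ell(\alpha)=b_p(n(\alpha)).\]
Here $b_p$ is the function of Landweber and Iriye. It is zero for $n\leq0$. For $n>0$ we have $b_p(n)=1+\lfloor n/(2p-2)\rfloor$ if $p$ is odd, and
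\[b_2(n)=\begin{cases}4t+1& n=8t,\ 8t+1\\ 4t+2& n=8t+2\\ 4t+3& n=8t+3\\ 4t+4& 8t+4\leq n\leq 8t+7.\end{cases}\]
For the trivial group we set $\ell=0$.

\begin{theorem}\label{thm:main}
For every prime $p$, every elementary abelian $p$-group $G$ and every $\alpha\in RO(G)$ with $\dim\alpha^G=0$,
\[\ell(\alpha)\leq d(\alpha)\leq3\ell(\alpha)+1.\]
More precisely, $d(\alpha)=0$ if $n(\alpha)\leq0$, and otherwise
\[d(\alpha)\leq\left\lceil\frac{(2p-1)\,n(\alpha)+2p}{2(p-1)^2}\right\rceil.\]
\end{theorem}

For example, let $\brho$ be the reduced real regular representation of $(\Z/2)^r$. For every $r$ there is a stable equivariant map $S^{\brho}\to S^0$ of degree $16$ on fixed points. For $p\geq5$ and $0<n(\alpha)\leq p-3$, the theorem gives the exact value $d(\alpha)=1$ in all ranks.

The theorem bounds the whole reduced ring from both sides. For any $\alpha\in RO(G)$, let $\mathcal K(\alpha)$ be the set of subgroups $K$ such that $\dim\alpha^K=0$ and $G$ preserves the orientation of $\alpha^K$. Let $\ell_K$ be the value of $\ell$ on the restriction of $\alpha$ to $K$.

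\begin{corollary}\label{cor:ring}
Let $G$ be an elementary abelian $p$-group. Fixed point degrees identify $\pi_\alpha^G/\fN_G$ with a lattice satisfying
\[\prod_{K\in\mathcal K(\alpha)}[G:K]\,p^{3\ell_K+2}\,\Z\ \subseteq\ \pi_\alpha^G/\fN_G\ \subseteq\prod_{K\in\mathcal K(\alpha)}p^{\ell_K}\Z.\]
\end{corollary}

Next we ask when the lower bound is attained. At $p=2$ we have $\ell(k\brho)=k$ for $k=1,2,3$.

\begin{theorem}\label{thm:kervaire}
Let $G=(\Z/2)^r$ with $r\geq1$, and let $k\in\{1,2,3\}$. If $x\in\pi_{k\brho}^G$ has $\Phi^G(x)=2^k$, then the underlying map of $x$ is detected by $h_r^k$ in the Adams spectral sequence. Moreover:
\begin{enumerate}
\item $d(\brho)=1$ for $r\leq3$, and $2\leq d(\brho)\leq4$ for all $r\geq4$.
\item If $d(2\brho)=2$, there is an element of Kervaire invariant one in stem $2^{r+1}-2$. The equality holds for $r\leq3$ and fails for $r\geq7$.
\item The equality $d(3\brho)=3$ holds for $r\leq3$ and fails for $r\geq6$.
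\end{enumerate}
\end{theorem}

For $p$ odd, let $U$ be a sum of complex characters of $(\Z/p)^r$ in which each subgroup of index $p$ occurs exactly once as a kernel. For $k\geq1$ put $V_k=(k(p-1)-1)U$. This is the largest multiple of $U$ with $\ell(V_k)=k$.

\begin{theorem}\label{thm:greek}
Let $p$ be odd and $G=(\Z/p)^r$ with $r\geq1$. If $d(V_k)=k$, then the Greek letter element $\alpha_k^{(r)}$ is a permanent cycle in the Adams--Novikov spectral sequence. In particular, $d(V_k)>\ell(V_k)$ when $p=3$, $r\geq2$ and $k\equiv4,7,8\pmod9$.
\end{theorem}

The number $d(\alpha)$ is defined for any $p$-group. For abelian groups, its size on multiples of $\brho$ is governed by the exponent of the group.

\begin{corollary}\label{cor:abelian}
If $G$ is an abelian group of exponent $p^e$ and $k\geq1$, then
\[ek/2\leq d(k\brho)\leq e\left(\lceil3k/2\rceil+2\right).\]
The upper bound holds for every $p$-group that has a normal series of length $e$ with elementary abelian quotients.
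\end{corollary}

\subsection{Notation}$\ $\\
$\fN_G$: the nilradical of $\pi_\star^G$.\\
$A(G)$: the Burnside ring, identified with $\pi_0^G$.\\
$\rho$, $\brho$: the real regular and reduced regular representations. All dimensions are real.\\
$a_V$: the Euler class $S^0\to S^V$ of a representation $V$ with unit sphere $S(V)$.\\
$\Phi^K$: the $K$-geometric fixed points, with their residual action.\\
$\bS_p$: the $p$-complete sphere spectrum.\\
$\Ext^{s,t}$: the $E_2$-page of the mod $p$ Adams spectral sequence for the sphere. Its $0$-stem is written $\F_p[h_0]$ at every prime.

\subsection{Organization}
Section \ref{sec:prelim} collects earlier results and some basic elements. Section \ref{sec:line} proves a nonequivariant vanishing line, which Section \ref{sec:construction} uses to construct equivariant maps. Sections \ref{sec:kervaire} and \ref{sec:greek} extract classical homotopy classes from maps of small degree. The main theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:remarks} lists what remains open.

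\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Prior results on fixed point degrees}
The first statement combines Iriye's nilpotence theorem with the rational calculation of the stable stems.

\begin{theorem}[\cite{I82}, \cite{GQ}]\label{thm:lattice}
For $G$ abelian, the maps $\Phi^K$ with $K\in\mathcal K(\alpha)$ embed $\pi_\alpha^G/\fN_G$ in $\prod_{\mathcal K(\alpha)}\Z$ with finite index.
\end{theorem}

\begin{theorem}[\cite{L69}, \cite{I89}]\label{thm:LI}
If $V$ is a representation of $C_p$ with $V^{C_p}=0$, then $d(V)=b_p(\dim V)$.
\end{theorem}

We use the Segal conjecture in the following form.

\begin{theorem}[\cite{Ca}]\label{thm:segal}
For a $p$-group $G$ and a finite $G$-complex $Y$, the Borel construction induces an isomorphism $\pi^0_G(Y_+)\otimes\Z_p\cong[(Y_{hG})_+,\bS_p]$.
\end{theorem}

\subsection{Some elements in $\pi_\star^G$}\label{sec:elements}
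For any $p$-group $G$, there is an element $\epsilon\in A(G)$ that restricts to zero on all proper subgroups, with $\Phi^G(\epsilon)$ a power of $p$. One can take $|G|$ times the corresponding rational idempotent. If $V^G=0$, then $\epsilon$ is nilpotent in $\pi_G^0(S(V)_+)$, by induction on cells. So a power of $\epsilon$ is divisible by $a_V$. Since $\Phi^G(a_W)=1$ when $W^G=0$, the image of $\Phi^G$ on $\pi^G_{V-W}$ contains a power of $p$. This justifies the definition of $d(\alpha)$.

For $G$ elementary abelian we take
\[\epsilon_G=\sum_{i\geq0}\ \sum_{[G:K]=p^i}(-1)^ip^{(i-1)(i-2)/2}\,[G/K].\]
It has $\Phi^G(\epsilon_G)=p$. Its other fixed point degrees vanish because the M\"obius function of the subgroup lattice is $(-1)^ip^{i(i-1)/2}$.

\begin{lemma}\label{lem:monotone}
Let $G$ be elementary abelian and let $\dim\alpha^G=\dim\beta^G=0$. If $\dim\alpha^H\leq\dim\beta^H$ for all $H$ of index $p$, then $d(\alpha)\leq d(\beta)$. Also $d(\alpha)\geq\ell(\alpha)$.
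\end{lemma}
\begin{proof}
The difference $\alpha-\beta$ is a sum of terms $-L$ and $L-L'$, where $L,L'$ are nontrivial irreducible representations with the same kernel. Each such degree contains an element with $\Phi^G=1$, namely $a_L$ or a power map $S^L\to S^{L'}$. Multiplying by these proves the first claim. In particular, for a group of order $p$ the number $d$ depends only on the dimension. The second claim now follows from Theorem \ref{thm:LI} and $\Phi^G=\Phi^{G/H}\Phi^H$.
\end{proof}

\section{A vanishing line for Loday constructions}\label{sec:line}
Throughout the next two sections we put
\[\mu=\frac{2p-2}{2p-1}.\]
For a real number $c$, a spectrum is $c$-connective if its homotopy vanishes in degrees below $c$.

\subsection{Review of the Adams filtration}
A filtered spectrum is a diagram $\cdots\to X_{w+1}\to X_w\to\cdots$ indexed by weights $w\in\Z$. These form a symmetric monoidal $\infty$-category $\Fil(\Sp)$ under Day convolution. We write $\tau$ for the structure maps, so $(X/\tau^m)_w=X_w/X_{w+m}$. For filtered or graded $X$ we put $X(n)_w=X_{w-n}$. The associated graded functor $\gr$ is symmetric monoidal and preserves colimits.

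We use the standard multiplicative model for the Adams filtration of the sphere (compare \cite{GIKR}, \cite{Ps}):
\[\Gamma_w=\Tot\left(\tau_{\geq w}(H\F_p^{\wedge\bullet+1})\right).\]
This is a commutative algebra in $\Fil(\Sp)$. It satisfies $\Gamma_w=\bS_p$ for $w\leq0$ and $\lim_w\Gamma_w=0$. The graded ring $R=\gr\Gamma$ is concentrated in weights $w\geq0$, with
\[R_0=H\F_p,\qquad \pi_nR_w=\Ext^{w-n,w}.\]
These groups are finite, and it follows that each $\Gamma_w$ is connective.

The element $p$ lifts to a class $z\in\pi_0\Gamma_1$ whose image in $\pi_0R_1$ is $h_0$. On any $\Gamma$-module, $z$ raises weight by one and $z\tau=\tau z=p$.

\begin{lemma}\label{lem:adams}
The spectrum $(R/z)_w$ is $(\mu w-1)$-connective for all $w$. The ring spectrum $\Gamma[z^{-1}]_0$ is discrete.
\end{lemma}
\begin{proof}
The Adams vanishing line says that $\Ext^{s,t}=0$ for $0<t-s<(2p-2)s-3$ \cite[Theorem 3.4.5]{Ra}. Suppose that $\pi_n(R/z)_w\neq0$. Since the $0$-stem of $\Ext$ is $\F_p[h_0]$, there are three possibilities:
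\begin{itemize}
\item $n=w=0$;
\item $n>0$ and $\Ext^{w-n,w}\neq0$;
\item $n>1$ and $\Ext^{w-n,w-1}\neq0$.
\end{itemize}
In each case $n\geq(2p-2)(w-n)-3$, so $n\geq\mu w-1$.

In the same way, $\pi_nR_w=0$ for $0<n<\mu w-1$. By completeness and finiteness, $\pi_n\Gamma_w=0$ in this range. Hence the colimit of the $\Gamma_w$ along $z$ is discrete.
\end{proof}

\subsection{The Loday construction}
For a space $X$, let $\Gamma\otimes X$ be the colimit of the constant $X$-shaped diagram at $\Gamma$ in filtered commutative algebras. Its terms are connective. A base point of $X$ makes it a $\Gamma$-algebra. The next result says that the vanishing line persists for every connected $X$, with no change in the intercept.

\begin{proposition}\label{prop:loday}
Let $X$ be a connected pointed space and $M=\Gamma\otimes X$. Then $\gr^w(M/z)$ is $(\mu w-1)$-connective for all $w$.
\end{proposition}
\begin{proof}
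Call a graded spectrum \emph{diagonal} if it is concentrated in weights $w\geq0$ and its weight $w$ part is $w$-connective. Diagonal spectra are closed under colimits and smash products.

First we show that $R_0\wedge_RR_0$ is diagonal. For a spectrum $Y$, define a graded $R$-module by
\[C(Y)_w=\Tot\left(\Sigma^wH\pi_w(H\F_p^{\wedge\bullet+1}\wedge Y)\right).\]
This is the cobar complex of $H_*Y$. Thus $C(S^n)=\Sigma^nR(n)$, and $C(H\F_p)=R_0$ because $H_*H\F_p$ is cofree. Choose a $p$-local cell structure on $H\F_p$ whose cells form a basis of its mod $p$ homology. The cofiber sequences of skeleta are short exact in homology, so $C$ takes them to cofiber sequences. Also $C(Y)_w$ depends only on homology in degrees at most $w$. It follows that the $R$-module $R_0$ is built from cells $\Sigma^nR(n)$ with $n\geq0$. Therefore $R_0\wedge_RR_0$ is built from the diagonal spectra $\Sigma^nR_0(n)$.

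Next put $L(X)=(R\otimes X)\wedge_RR_0$. This is a colimit preserving functor from pointed spaces to graded commutative $R_0$-algebras. The spectrum
\[L(S^1)=R\wedge_{R\wedge R}R_0\simeq(R_0\wedge_RR_0)\wedge_{R_0\wedge R_0}R_0\]
is diagonal, by the bar construction. Diagonal commutative $R_0$-algebras are closed under colimits, and $S^1$ generates the connected pointed spaces under colimits. So $L(X)$ is diagonal.

Finally, $\gr(M/z)=(R/z)\wedge_R(R\otimes X)$. Filter $R/z$ by its submodules of weight at least $v$. Each quotient $(R/z)_v$ lies in a single weight, so $R$ acts on it through $R_0$. Hence $\gr^w(M/z)$ has a finite filtration with quotients
\[(R/z)_v\wedge_{R_0}L(X)_{w-v},\qquad 0\leq v\leq w.\]
By Lemma \ref{lem:adams}, such a quotient has connectivity at least $(\mu v-1)+(w-v)\geq\mu w-1$.
\end{proof}

\subsection{Killing obstructions}
The Burnside ring of a finite group $Q$ acts on $\pi_*(Z_{hQ})=\pi^Q_*(EQ_+\wedge Z)$ for every spectrum $Z$ with $Q$-action.

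\begin{proposition}\label{prop:kill}
Let $X$ be a connected pointed space, let $m\geq1$, and put $\overline M=(\Gamma\otimes X)/\tau^m$. Let $Q$ be a group of order $p^i$ acting trivially on $\overline M$, and let $W$ be a representation of $Q$. Write
\[\Omega_w=\pi_{-1}\left((S^{-W}\wedge\overline M_w)_{hQ}\right).\]
If $\dim W<\mu(u+1)-1$, then $\tau^i:\Omega_{u+i}\to\Omega_u$ kills every element annihilated by $[Q/e]\in A(Q)$.
\end{proposition}
\begin{proof}
Define $\Omega'_w$ in the same way using $\overline M[z^{-1}]$. The cofiber of $\overline M_u\to\overline M[z^{-1}]_u$ is built by extensions and a sequential colimit from the spectra $\gr^w((\Gamma\otimes X)/z)$ with $w\geq u+1$. By Proposition \ref{prop:loday} it is $(\mu(u+1)-1)$-connective. After smashing with $S^{-W}$ and taking homotopy orbits, its $\pi_0$ vanishes. So $\Omega_u\to\Omega'_u$ is injective.

Each $\overline M[z^{-1}]_w$ is a module over the discrete ring $B=\Gamma[z^{-1}]_0$, and $Q$ acts trivially on it. Therefore $A(Q)$ acts on $\Omega'_w$ through $H^0(BQ;B)=B$, and $[Q/e]$ acts as $p^i=z^i\tau^i$. Since $z$ acts invertibly on $\Omega'_*$, an element of $\Omega'_{u+i}$ killed by $[Q/e]$ is killed by $\tau^i$. The injectivity above finishes the proof.
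\end{proof}

\section{Non-nilpotent elements of small degree}\label{sec:construction}
In this section $G=(\Z/p)^r$. We build a map one layer of subgroups at a time, starting from $G$. Passing to the subgroups of index $p^i$ multiplies the weight by $p$, and killing the obstruction there costs $i$ units of weight. The total cost is bounded independently of $r$ because $\sum i/p^i$ converges.

\subsection{A filtered $G$-spectrum}
We need the norm of a filtered spectrum; see \cite{Carr} for a general treatment. We recall a construction that makes its naturality clear.

Consider finite pointed sets $X_+$ with a weight function $X\to\Z$, and pointed maps that do not lower weights. They freely generate filtered pointed spaces under sifted colimits. Send $X_+$ to the pointed $G$-set $\mathrm{Map}(G,X)_+$, where the weight of a function is the sum of the weights of its values. This functor is symmetric monoidal, and $G$ acts on it by translation. Its extension by sifted colimits takes $S^1$ to $S^\rho$. By the universal property of stabilization \cite[Lemma 4.1]{BH}, it extends uniquely to a symmetric monoidal functor
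\[N:\Fil(\Sp)\to\Fil(\Sp^G)\]
that preserves sifted colimits. The action of $G$ on the functor extends as well.

For $K\leq G$ and $Q=G/K$, the bijection $\mathrm{Map}(Q,X)\cong\mathrm{Map}(G,X)^K$ multiplies weights by $|K|$. Uniqueness of the extension gives a natural symmetric monoidal equivalence
\begin{equation}\label{eq:diagonal}
\Phi^KN(Y)\simeq s_{|K|}(Y^{\wedge Q}),\qquad (s_nY)_w=Y_{\lceil w/n\rceil}.
\end{equation}
It respects the residual action of $Q$ and the translation action of $G$. The functor $s_n$ is left Kan extension along multiplication by $n$, so it is symmetric monoidal and preserves colimits.

Let $F$ be the homotopy orbits of the translation action of $G$ on $N(\Gamma)$, \emph{formed in commutative algebras} in $\Fil(\Sp^G)$. This is a filtered version of the equivariant Loday construction on $EG$; compare \cite{BCD}.

\begin{lemma}\label{lem:F}
For every $K\leq G$, the filtered ring $\Phi^KF$ with its action of $G/K$ is equivalent to $s_{|K|}(\Gamma\otimes BK)$ with the trivial action. In particular, each $F_w$ is a connective $G$-spectrum, and the underlying filtered ring of $F$ is $\Gamma$ with the trivial action.
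\end{lemma}
\begin{proof}
The functor $\Phi^K$ is symmetric monoidal and preserves colimits, so it preserves colimits of commutative algebras. We have $\Gamma^{\wedge Q}=\Gamma\otimes Q$, and so \eqref{eq:diagonal} gives $\Phi^KF\simeq s_{|K|}(\Gamma\otimes Q_{hG})$. The $Q$-space $Q_{hG}$ is classified by the fibration $BG\to BQ$ with fiber $BK$. This fibration is trivial because $G\cong K\times Q$. Finally, a $G$-spectrum is connective if all of its geometric fixed points are.
\end{proof}

\subsection{Lifting a power of $p$}

\begin{theorem}\label{thm:construction}
Let $V\neq0$ be a representation of $G$ with $V^G=0$, and put $\kappa=n(V)/(p-1)$. Then $d(V)\leq d$ for every integer
\[d\geq\frac\kappa\mu+\frac p{(p-1)^2}.\]
\end{theorem}
\begin{proof}
Define integers by $u_0=d$ and $u_i=pu_{i-1}-i$, and put $w_i=p^{r-i}u_i$ for $0\leq i\leq r$. Then
\[\frac{u_i}{p^i}=d-\sum_{j=1}^i\frac j{p^j}>d-\frac p{(p-1)^2}\geq\frac\kappa\mu.\]
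If $K$ has index $p^i$, then $V^K$ is the direct sum of the $V^H$ over the $(p^i-1)/(p-1)$ subgroups $H\supseteq K$ of index $p$. Since $\kappa>1-\mu$, we obtain
\begin{equation}\label{eq:range}
\dim V^K\leq\kappa(p^i-1)<\mu(u_i+1)-1.
\end{equation}

The norm of $z^d$ gives a class $\zeta\in\pi_0^GF_{w_0}$. Its image in $\pi_0^GF_0$ comes from the element $N(p^d)\in A(G)$, which has $\Phi^G N(p^d)=p^d$.

Fix a positive multiple $m$ of $|G|$ and put $X_i=F_{w_i}/F_{w_i+m}$. The structure maps give $X_0\to X_1\to\dots\to X_r\to F_0/F_m$. Let $\cF_i$ be the family of subgroups of index greater than $p^i$. We construct classes
\[x_i\in\pi_V^G(\widetilde E\cF_i\wedge X_i)\]
such that $\Phi^G(x_i)$ is the image of $\Phi^G(\zeta)$. For $i=0$ the group is $\pi_0\Phi^GX_0$, so this condition defines $x_0$.

Suppose that $x_{i-1}$ is given. For any $G$-spectrum $Z$, the fiber of the map $(\widetilde E\cF_i\wedge Z)^G\to(\widetilde E\cF_{i-1}\wedge Z)^G$ is the sum of the spectra $(\Phi^KZ)_{hG/K}$ over the subgroups $K$ of index $p^i$. Thus the obstruction to lifting $x_{i-1}$ to $\widetilde E\cF_i\wedge X_{i-1}$ has one component $o_K$ for each such $K$. Writing $Q=G/K$, the class $o_K$ is the image of $\Phi^K(x_{i-1})$ under the boundary map
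\[\pi_0^Q\left(\widetilde EQ\wedge S^{-V^K}\wedge\Phi^KX_{i-1}\right)\to\pi_{-1}\left((S^{-V^K}\wedge\Phi^KX_{i-1})_{hQ}\right).\]
This map is $A(Q)$-linear. The element $[Q/e]$ acts as zero on its source, because $\widetilde EQ$ is nonequivariantly contractible. So $[Q/e]\,o_K=0$.

Put $\overline M=(\Gamma\otimes BK)/\tau^{m/|K|}$. We have $w_{i-1}=|K|(u_i+i)$ and $w_i=|K|u_i$. Lemma \ref{lem:F} therefore identifies $\Phi^KX_{i-1}\to\Phi^KX_i$ with
\[\tau^i:\overline M_{u_i+i}\to\overline M_{u_i},\]
with trivial $Q$-action. By \eqref{eq:range} and Proposition \ref{prop:kill}, this map kills $o_K$. Since this holds for every $K$, the image of $x_{i-1}$ in $\widetilde E\cF_{i-1}\wedge X_i$ lifts to the required class $x_i$.

The family $\cF_r$ is empty, so $x_r$ gives a class $y\in\pi_V^G(F_0/F_m)$. The difference $a_Vy-N(p^d)$ is killed by $\Phi^G$. As $F_0/F_m$ is connective, this difference is a sum of transfers of classes in $\pi_0^H(F_0/F_m)$ for proper subgroups $H$. These classes lift to $\pi_0^HF_0$, since $F_m$ is connective.

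Now pass to Borel completions. By Lemma \ref{lem:F} and Theorem \ref{thm:segal}, the group $\pi_0^HF_0$ maps to $[BH_+,\bS_p]=A(H)\otimes\Z_p$, compatibly with transfers. Adding the transfers of the lifted classes to $N(p^d)$, we obtain an element $b\in A(G)\otimes\Z_p$ whose image in $[BG_+,\Gamma_0/\Gamma_m]$ is divisible by $a_V$. Hence
\begin{equation}\label{eq:b}
\Phi^G(b)=p^d,\qquad b\mapsto0\in[(S(V)_{hG})_+,\Gamma_0/\Gamma_m].
\end{equation}

It remains to let $m$ grow. The spectrum $\Gamma_0/\Gamma_m$ has finite total homotopy, so its cohomology of $S(V)_{hG}$ is finite in each degree. The solutions of \eqref{eq:b} thus form a decreasing sequence of nonempty closed subsets of the compact group $A(G)\otimes\Z_p$. Choose $b$ in their intersection. The same finiteness shows that there is no $\lim^1$ term, so $b$ vanishes in $[(S(V)_{hG})_+,\bS_p]$. By Theorem \ref{thm:segal} and the exact sequence
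\[\pi_V^G\otimes\Z_p\xrightarrow{a_V}A(G)\otimes\Z_p\to\pi_G^0(S(V)_+)\otimes\Z_p,\]
we have $b=a_Vx$ for some $x$. Then $\Phi^G(x)=p^d$, so $d(V)\leq d$.
\end{proof}

\section{Hopf and Kervaire classes}\label{sec:kervaire}
In this section $p=2$, and $\sigma$ is the sign representation of $C_2$. We say that $c\in\Ext^{k,t}$ \emph{represents} an element of $\pi^s_{t-k}$ if that element has a lift to stage $k$ of the Adams tower whose class in $\Ext$ is $c$. Recall that squaring in the cobar complex induces a ring map $Sq^0:\Ext^{s,t}\to\Ext^{s,2t}$ with $Sq^0h_j=h_{j+1}$.

The link between $Sq^0$ and root invariants is due to Mahowald and Ravenel \cite{MR}, and the equivariant description of root invariants to Bruner and Greenlees \cite{BG}. We need the following exact form of it in low filtration.

\begin{lemma}\label{lem:sq0}
Let $k\in\{1,2,3\}$ and $y\in\pi^{C_2}_{t(1+\sigma)-k}$. There is a class $c\in\Ext^{k,t}$ such that $c$ represents $\Phi^{C_2}(y)$ and $Sq^0c$ represents $\Phi^e(y)$.
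\end{lemma}
\begin{proof}
We use these facts about Real bordism \cite{HK}, \cite{HHR}:
\begin{itemize}
\item $\Phi^e\MUR=MU$ and $\Phi^{C_2}\MUR=MO$.
\item $\pi^{C_2}_{m(1+\sigma)}\MUR\cong\pi_{2m}MU$, and $\pi^{C_2}_{m(1+\sigma)-j}\MUR=0$ for $j=1,2,3$.
\item $\MUR\wedge\MUR$ is a free $\MUR$-module on classes of degrees $m(1+\sigma)$, one of which is the unit.
\end{itemize}
Let $I$ be the fiber of $S^0\to\MUR$. The layer $\MUR\wedge I^{\wedge s}$ of the Adams tower is a sum of spectra $\Sigma^{m(1+\sigma)-s}\MUR$. For $s<k$ it has no homotopy in the degree of $y$. So $y$ lifts to $I^{\wedge k}$. The image of this lift in the $k$th layer comes from a class
\[\gamma\in\pi^{C_2}_{t(1+\sigma)}(\MUR^{\wedge k+1})\cong\pi_{2t}(MU^{\wedge k+1}).\]

The Thom maps $MO\to H\F_2$ and $MU\to H\F_2$ send the geometric fixed points of this tower, and its underlying tower, to the classical Adams tower. So $\Phi^{C_2}(y)$ and $\Phi^e(y)$ are represented by the normalized cocycles defined by $\varphi(\gamma)$ and $\psi(\gamma)$, where
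\[\varphi,\psi:\pi_{2*}(MU^{\wedge k+1})\to\pi_*(H\F_2^{\wedge k+1})\]
are the resulting ring maps. It suffices to show that $\psi(\gamma)=\varphi(\gamma)^2$ for all $\gamma$.

The source ring is generated by the coefficients of the formal group law and of the coordinate changes between its $k+1$ orientations. A Real orientation of $\mathbb{CP}^\infty$ gives a complex orientation on the underlying space, and an orientation of $\mathbb{RP}^\infty$ on fixed points. Hence both maps send the formal group law to the additive one. The map $\varphi$ sends each coordinate change to the corresponding series $\sum\xi_iu^{2^i}$ for the generator $u\in H^1(\mathbb{RP}^\infty)$. The map $\psi$ sends it to the series for the generator $v\in H^2(\mathbb{CP}^\infty)$. This is $\sum\xi_i^2v^{2^i}$, since $v$ restricts to $u^2$. So the identity holds on generators.
\end{proof}

\begin{proposition}\label{prop:hr}
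Let $G$ have order $2^r$ and let $k\in\{1,2,3\}$. If $x\in\pi^G_{k\brho}$ has $\Phi^G(x)=2^k$, then $h_r^k$ detects $\Phi^e(x)$.
\end{proposition}
\begin{proof}
No nonzero Adams differential enters $\Ext^{k,k2^j}$. Indeed, its source would lie in $\Ext^{1,3\cdot2^j-1}$. This group is zero unless $j=0$, when it is generated by the permanent cycle $h_1$. So an element has at most one representative in $\Ext^{k,k2^j}$. Also $h_j^k\neq0$, so it suffices to show that $h_r^k$ represents $\Phi^e(x)$.

For $r=0$, the class $h_0^k$ represents $2^k$. For $r>0$, choose a central subgroup $C$ of order $2$, and let $y$ be the restriction of $x$ to $C$. Its degree is $k2^{r-1}(1+\sigma)-k$. The element $\Phi^C(x)$ satisfies the hypothesis for $G/C$. By induction, its underlying map $\Phi^C(y)$ is represented by $h_{r-1}^k$. Lemma \ref{lem:sq0} and uniqueness now show that $Sq^0(h_{r-1}^k)=h_r^k$ represents $\Phi^e(x)$.
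\end{proof}

\section{Greek letter elements}\label{sec:greek}
In this section $p$ is odd and $G=(\Z/p)^r$. Let $I_j=(v_0,\dots,v_{j-1})\subset BP_*$, where $v_0=p$. The element
\[\alpha_k^{(r)}\in\Ext^r_{BP_*BP}(BP_*,BP_*)\]
is the image of $v_r^k\in BP_*/I_r$ under the connecting maps of the $r$ sequences $BP_*/I_j\xrightarrow{v_j}BP_*/I_j\to BP_*/I_{j+1}$ \cite{MRW}.

\subsection{The $BP$-cohomology class of a map of minimal degree}
Embed $G$ in the torus $T=(S^1)^r$ with coordinate characters $L_1,\dots,L_r$. By Lemma \ref{lem:monotone} we may take $U$ to be the restriction of
\[\bigoplus_{j=1}^r\ \bigoplus_{0\leq a_1,\dots,a_{j-1}<p}L_j\otimes L_1^{a_1}\otimes\dots\otimes L_{j-1}^{a_{j-1}}.\]
Let $P=BP^*(BT)=BP_*[[x_1,\dots,x_r]]$, and let $\Delta\in P$ be the Euler class of $U$. We write $(x)$ for the ideal $(x_1,\dots,x_r)$. By work of Landweber \cite{L70}, the sequence $[p](x_1),\dots,[p](x_r)$ is regular, and its quotient $M=BP^*(BG)$ is torsion-free.

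The next lemma is a version of Drinfeld's construction of level structures. See \cite{St} for related calculations.

\begin{lemma}\label{lem:level}
There is a regular sequence $f_1,\dots,f_r$ in $P$, with quotient $D$, that has the following properties.
\begin{enumerate}
\item $[p](x_j)=\sum_lc_{jl}f_l$ for a matrix $(c_{jl})$ of determinant $\Delta$.
\item The constant terms of the $f_j$ form a regular sequence generating $I_r$. The $(x)$-adic associated graded ring of $D$ is $(BP_*/I_r)[x_1,\dots,x_r]$. In particular $D$ is a domain, in which the Euler classes of nontrivial characters of $G$ are nonzero.
\item In $D$ we have $p=y\Delta^{p-1}$, where $y$ is a unit multiple of $v_r$ modulo $(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $f_1,\dots,f_j\in BP_*[[x_1,\dots,x_j]]$ have been chosen, that they generate an ideal containing $[p](x_1),\dots,[p](x_j)$, and that their constant terms form a regular sequence generating $I_j$. Filtering the Koszul complex by powers of $(x)$ shows that the $f_l$ form a regular sequence. It also shows that the quotient $D_j$ is complete, with associated graded ring $(BP_*/I_j)[x_1,\dots,x_j]$. So $D_j$ is a domain.

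The $p^j$ elements $e_a=[a_1](x_1)+_F\dots+_F[a_j](x_j)$, for $0\leq a_l<p$, are distinct roots of the $p$-series in $D_j$. So are their formal inverses. Therefore
\[[p](X)=f(X)\prod_a(X+_Fe_a)\quad\text{in }D_j[[X]].\]
Reducing modulo $(x)$ shows that $f(0)$ is a unit multiple of $v_j$ in $BP_*/I_j$. For $j<r$, take $f_{j+1}$ to be a lift of $f(x_{j+1})$. This proves (2). It also gives a triangular matrix as in (1), whose diagonal entries multiply to $\Delta$. For $j=r$, the coefficient of $X$ gives $p=f(0)\prod_{a\neq0}e_a$. The product is a unit multiple of $\Delta^{p-1}$, which proves (3).
\end{proof}

By (1) and Cramer's rule, $D$ is a quotient of $M$ and multiplication by $\Delta$ defines a map $D\to M$. This map is injective by (2). Thus $\Delta M\cong D$.

An element $\xi\in\pi^G_V$, with $V=V_k$, gives a map from the Thom spectrum $BG^V$ to the sphere. It therefore gives a class $\theta\in BP^0(BG^V)$, which we view in $M$ by the Thom isomorphism.

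\begin{lemma}\label{lem:theta}
If $\Phi^G(\xi)=p^k$, then $\theta=\Delta y^k$ in $M$.
\end{lemma}
\begin{proof}
The element $a_V\xi\in A(G)$ is $p^k$ plus transfers from proper subgroups. Each such transfer is killed by the Euler class of a nontrivial character, so it vanishes in $D$. Hence, in $D$,
\[\Delta^{k(p-1)-1}\theta=p^k=\Delta^{k(p-1)}y^k.\]
So $\delta=\theta-\Delta y^k$ maps to zero in $D$, and it follows that $\Delta\delta=0$ in $M$.

Let $H$ be a proper subgroup. The restriction of $\xi$ to $H$ is torsion, because $V^H\neq0$. As $BP^*(BH)$ is torsion-free, $\theta$ restricts to zero. So does $\Delta$. By Frobenius reciprocity, transfers from proper subgroups annihilate $\delta$, and so $\epsilon_G\delta=p\delta$. Some power of $\epsilon_G$ is divisible by $a_U$ (Section \ref{sec:elements}), and hence by $\Delta$ in $M$. Thus $\delta$ is torsion, and therefore zero.
\end{proof}

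\subsection{The associated permanent cycle}

\begin{proposition}\label{prop:greek}
If some $\xi\in\pi^G_{V_k}$ has $\Phi^G(\xi)=p^k$, then $\alpha_k^{(r)}$ is a permanent cycle.
\end{proposition}
\begin{proof}
Write $V=V_k$ and $t=\dim V+2r$. Let $E^\bullet=BP^{\wedge\bullet+1}$ and $O^\bullet=\pi_*E^\bullet$. The cohomology of $O^\bullet$ is the Adams--Novikov $E_2$-page. Let $P^\bullet$ and $M^\bullet$ be the $E^\bullet$-cohomology of $BT$ and of $BG^V$. Each $E^s$ is a product of suspensions of $BP$, so the statements above about regular sequences hold in every cosimplicial degree. Below, $\Sigma$ denotes an internal shift of modules and $[r]$ a homological shift.

Since $T/G=\prod_jS(L_j^p)$, the function spectrum $F(BG^V,E^\bullet)$ is the total cofiber of the cube
\[Z_S=F\left(BT^{V\oplus\bigoplus_{j\in S}L_j^p},E^\bullet\right),\qquad S\subseteq\{1,\dots,r\}.\]
On homotopy groups this cube is the Koszul resolution of $M^\bullet$ given by the $[p](x_j)$. Project onto the top term of the resolution, and then restrict to the bottom cell $S^t$ of the Thom spectrum. This gives a map
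\[\gamma:M^\bullet\to\Sigma^{-t}O^\bullet[r]\]
in the derived category of cosimplicial $P^\bullet$-modules. We obtain a class $\gamma(\theta)\in\Ext^{r,t}_{BP_*BP}(BP_*,BP_*)$.

We first show that $\gamma(\theta)$ is a permanent cycle. The Koszul complex is a resolution in each internal degree. So the total cofiber of the cube $\tau_{\geq0}Z_S$ is $\tau_{\geq0}F(BG^V,E^\bullet)$. The same projection and restriction now give a map of cosimplicial spectra
\[\tau_{\geq0}F(BG^V,E^\bullet)\to\Sigma^{r-t}\tau_{\geq t}E^\bullet.\]
The map $BG^V\to S^0$ defined by $\xi$ gives a class in $\pi_0$ of the totalization of the source, and hence a class in $\pi_{t-r}\Tot\tau_{\geq t}E^\bullet$. Its image in $\pi_{t-r}\Tot\Sigma^tH\pi_tE^\bullet$ is $\gamma(\theta)$, by naturality of the maps $\tau_{\geq0}Z_S\to H\pi_0Z_S$. Every class in the image of $\pi_{t-r}\Tot\tau_{\geq t}E^\bullet$ is a permanent cycle.

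It remains to identify $\gamma(\theta)$. Let $J^\bullet=\Delta M^\bullet$. This is a cosimplicial submodule, since it is the image of the cohomology of $BT^{V\oplus U}$. In degree zero it is isomorphic to $D$. By Lemma \ref{lem:level}(2), the $x_j$ form a regular sequence on each $J^s$, and
\[J^\bullet\otimes^{\mathbb L}_{P^\bullet}O^\bullet=J^\bullet/(x)\cong\Sigma^{-\dim V-\dim U}O^\bullet/I_r.\]
The target of $\gamma$ is an $O^\bullet$-module. By adjunction, the restriction of $\gamma$ to $J^\bullet$ factors through an $O^\bullet$-linear map, which after a shift reads
\[\overline\gamma:O^\bullet/I_r\to\Sigma^{\dim U-2r}O^\bullet[r].\]
We have $\dim U-2r=\sum_{j<r}|v_j|$. So the composite $\partial$ of the $r$ connecting maps that defines the Greek letter elements has the same source and target as $\overline\gamma$.

The derived maps from $O^\bullet/I_r$ to $O^\bullet$ are computed by totalizing the complexes $\mathrm{RHom}_{O^s}(O^s/I_r,O^s)$, whose cohomology lies in degree $r$. Hence $\overline\gamma$ and $\partial$ are determined by their classes in $\Ext^r_{BP_*}(BP_*/I_r,BP_*)$. In the relevant internal degree this group is $\F_p$, generated by $\partial$.

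The matrix of Lemma \ref{lem:level}(1) gives a map from the Koszul complex on the $[p](x_j)$ to the Koszul complex on the $f_j$. Its dual goes in the opposite direction, covers $\Delta:D\to M$, and is an isomorphism on top terms. So the class of $\overline\gamma$ is represented by the projection onto the top term of the Koszul complex on the constant terms of the $f_j$. By Lemma \ref{lem:level}(2), this is a generator. Thus $\overline\gamma$ is a unit multiple of $\partial$.

By Lemmas \ref{lem:theta} and \ref{lem:level}(3), the class $\theta$ lies in $J^0$ and reduces to a unit multiple of $v_r^k$. So $\gamma(\theta)$ is a unit multiple of $\partial(v_r^k)=\alpha_k^{(r)}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:monotone} gives the lower bound, and also gives $d(\alpha)=0$ when $n(\alpha)\leq0$. Otherwise, choose a representation $V$ with $V^G=0$ and $\dim V^H=\max(0,\dim\alpha^H)$ for all $H$ of index $p$. Then $d(\alpha)\leq d(V)$ and $n(V)=n(\alpha)$. Theorem \ref{thm:construction} gives the bound in terms of $n=n(\alpha)$.

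Write $\ell=\ell(\alpha)$. If $p=2$, then $n\leq2\ell-1$, and the bound is $\lceil3n/2\rceil+2\leq3\ell+1$. If $p$ is odd, then $n$ is even and $n\leq(2p-2)\ell-2$. The bound is then at most $2\ell+\lceil(\ell-1)/(p-1)\rceil\leq3\ell-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
We use the embedding of Theorem \ref{thm:lattice}. The second inclusion is the lower bound of Theorem \ref{thm:main} for each $K$. For the first, choose $x\in\pi_\alpha^K$ with $\Phi^K(x)=p^{3\ell_K+1}$. Since $G$ preserves the orientation of $\alpha^K$, the element $\tr_K^G(\epsilon_Kx)$ has degree $[G:K]\,p^{3\ell_K+2}$ at $K$. Its degree at every other subgroup is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kervaire}]
The first assertion is Proposition \ref{prop:hr}. The class $h_r$ does not survive for $r\geq4$ \cite{Ad}. The class $h_r^2$ detects Kervaire invariant one \cite{Br} and does not survive for $r\geq7$ \cite{HHR}. The class $h_r^3$ does not survive for $r\geq6$ \cite{BX}. The bound $d(\brho)\leq4$ is the case $n(\alpha)=1$ of Theorem \ref{thm:main}.

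For $r=1,2,3$, the group $G$ acts by automorphisms on the complex numbers, the quaternions or the octonions, through sign changes of the standard basis. The resulting representation is $\rho$. The Hopf map $S(2\rho)\to S^\rho$, $(a,b)\mapsto ab^{-1}$, is equivariant and has degree $\pm2$ on fixed points. It defines an element of $\pi^G_{\brho}$, and its powers show that $d(k\brho)=k$ for $k\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:greek}]
The first assertion is Proposition \ref{prop:greek}. At $p=3$, Shimomura \cite{Sh} showed that $\beta_k=\alpha_k^{(2)}$ is not a permanent cycle for $k\equiv4,7,8\pmod9$. This proves the second assertion for $r=2$. For larger $r$, take geometric fixed points at a subgroup of index $9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
For a normal subgroup $K$, we have $\brho_G=\mathrm{Ind}_K^G\brho_K\oplus\brho_{G/K}$. Norms and inflation preserve the degree at the whole group. Multiplying a norm from $K$ by an element inflated from $G/K$ therefore gives
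\[d(k\brho_G)\leq d(k\brho_K)+d(k\brho_{G/K}).\]
For an elementary abelian group $n(k\brho)=k(p-1)$, so Theorem \ref{thm:main} gives $d(k\brho)\leq\lceil3k/2\rceil+2$. The upper bound follows by induction on $e$.

For the lower bound, we may take geometric fixed points and assume that $G$ is cyclic of order $p^e$. Let $x\in\pi^G_{k\brho}$. The representation $W=2k\brho$ is the complexification of $k\brho$. The image of $a_Wx^2$ in the complex representation ring is divisible by the $K$-theory Euler class of $W$. At a generator of $G$, these two characters take the values $\Phi^G(x)^2$ and $\prod_{\omega^{p^e}=1,\ \omega\neq1}(1-\omega)^k=p^{ek}$. So $p^{ek}$ divides $\Phi^G(x)^2$.
\end{proof}

\section{A few remarks}\label{sec:remarks}

\begin{remark}[The role of the group]
The essential use of the hypothesis on $G$ in Section \ref{sec:construction} is the splitting $G\cong K\times G/K$ in Lemma \ref{lem:F}. Without it the residual action need not be trivial, and Proposition \ref{prop:kill} does not apply. Corollary \ref{cor:abelian} shows that some hypothesis is needed, since $d(\brho)$ is unbounded on cyclic $p$-groups.
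\end{remark}

\begin{remark}[The constants]
The factor $3$ comes from the slope of the Adams vanishing line, and we do not claim that it is optimal. We do not know whether $d(k\brho)/\ell(k\brho)\to1$ uniformly in the rank. For $(\Z/2)^r$, the number $d(\brho)$ is nondecreasing in $r$, so it is eventually equal to one of $2$, $3$, $4$. We do not know which.
\end{remark}

\begin{remark}[Converses]
We have not proved converses to the implications in Theorems \ref{thm:kervaire}(2) and \ref{thm:greek}. In particular, we do not know whether $d(2\brho)=2$ for $r=4,5,6$. A map of degree $4$ in these ranks would be a Kervaire invariant one element in stem $30$, $62$ or $126$ that is equivariant for $(\Z/2)^r$, as the squares of the Hopf maps are for $r\leq3$.
\end{remark}

\end{document}
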